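\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}

\title[Minimal surfaces with prescribed genus and ends]{Complete minimal surfaces with prescribed genus and number of ends in the Schwarzschild $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

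\begin{document}

\begin{abstract}
We construct complete embedded minimal surfaces of finite total curvature with any genus and any number $k\ge2$ of ends in the Schwarzschild $3$-manifold, and hence in its double. Outside a thin collar of the horizon, the only other topological type that occurs is the plane. The construction joins copies of a distant minimal plane by small catenoids.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The Schwarzschild $3$-manifold $M$ of mass $m>0$ is the model for asymptotically flat spaces. A basic problem is to decide which surfaces admit a complete minimal embedding into $M$ or into its double $\widehat M$. Choe, Lee and Yeon \cite{CLY} found such a surface in $\widehat M$ for every positive genus. Their surfaces cross the horizon and have two ends, one in each asymptotically flat region. We know of no earlier example with more than two ends, and of none with positive genus that is contained in $M$.

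We say that a minimal surface has \emph{type $(\gamma,k)$} if it is connected, complete, properly embedded and without boundary, has genus $\gamma$ and $k$ ends, and has finite total curvature and quadratic area growth. In isotropic coordinates the horizon is $\{|X|=m/2\}$, and we write $M_R=\{|X|\ge R\}$.

\begin{mainthm}[Theorem \ref{main}]
Let $\gamma\ge0$ and $k\ge1$ be integers, and let $R\ge\frac56m$. Then $M_R$ contains a minimal surface of type $(\gamma,k)$ if and only if $k\ge2$ or $\gamma=0$. In particular, every genus and every number $k\ge2$ of ends occur in both $M$ and $\widehat M$.
\end{mainthm}

This leaves one case of the problem in $\widehat M$ undecided: surfaces with one end and positive genus that come closer to the horizon than $|X|=\frac56m$ (see Remark \ref{open}).

For the construction we take $k$ copies of a minimal plane that lies far from the horizon, and join consecutive copies by catenoidal necks. The force of the black hole on the necks is weak, but it is amplified by the logarithm of the neck size. When the necks are exponentially small it can therefore balance configurations that have no equilibrium in $\R^3$. The result contrasts with the Euclidean theorems of L\'opez--Ros \cite{LR} and Schoen \cite{S}, which exclude the types $(0,k)$ with $k\ge3$ and $(\gamma,2)$ with $\gamma\ge1$. It also shows that the bound $k\le\gamma+2$, conjectured in $\R^3$ by Hoffman and Meeks (see \cite{HK}), fails for every positive mass.

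Section \ref{pre} reviews earlier work and fixes notation. Section \ref{plane} studies the distant plane, and Section \ref{conf} finds the positions of the necks. We build approximate solutions in Section \ref{init}, perturb them in Section \ref{pert}, and compute the remaining obstruction in Section \ref{force}. Surfaces with one end are treated in Section \ref{one}, and Section \ref{proof} completes the proof.

\section{Preliminaries}\label{pre}
\subsection{Historical remarks}
The first results on this subject were negative. Schoen and Yau \cite{SY} excluded asymptotically planar stable minimal surfaces in their proof of the positive mass theorem. Carlotto \cite{C} showed that $M$ contains no non-compact complete properly embedded stable minimal surface. Carlotto and Mondino \cite{CM} proved that a large Euclidean catenoid cannot be made minimal by a normal perturbation that decays at infinity. Our perturbations may grow logarithmically, so that obstruction does not apply.

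On the side of existence, Chodosh and Ketover \cite{CK} produced minimal planes in asymptotically flat manifolds without closed minimal surfaces. Barbosa and Moya \cite{BM} found rotationally symmetric free boundary annuli in $M$, which double to annuli in $\widehat M$. Positive genus was first reached in \cite{CLY}, by solving a Plateau problem and reflecting. The surfaces of \cite{CLY} have planar ends, whereas the ends of ours separate logarithmically.

Our method draws on two sources. The description of the necks by a balanced configuration of points is due to Traizet \cite{T}. Our forces are his with an external field added, and the polygon in Lemma \ref{polygon} is his Costa--Hoffman--Meeks configuration. The use of singular Jacobi fields matched to catenoids, with the obstruction computed by a balancing formula, comes from the doubling constructions of Kapouleas \cite{K} and Kapouleas--McGrath \cite{KM}; see \cite{W} for stacks of several sheets.

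The work closest in spirit is that of Kozyrev \cite{Ko}, who realizes every topological type with at least two ends by free boundary minimal surfaces outside a Euclidean ball. There, as here, the logarithmic growth of the ends makes it possible to use few necks. The sheets in \cite{Ko} are stacked over a stable surface. No complete non-compact stable surface is available in $M$, so we use planes whose instability tends to zero together with the neck size. All the gluing estimates that we need are proved below.

\subsection{Doubled Schwarzschild manifolds}
The doubled Schwarzschild manifold is $\widehat M=\R^3\setminus\{0\}$ with the scalar-flat metric
\[
g=\psi^4g_{\R^3},\qquad \psi=1+\frac{m}{2|X|},
\]
and $M=M_{m/2}$. Inversion in the horizon is an isometry, and $P_0=\{X_3=0\}$ is totally geodesic. A surface is minimal for $g$ exactly when its Euclidean mean curvature vector (the trace of the second fundamental form) satisfies
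\begin{equation}\label{mse}
\vec H=4(\nabla\log\psi)^\perp=-\frac{2m}{|X|^3\psi}\,X^\perp .
\end{equation}
The dilation $X\mapsto sX$ is a homothety from mass $m$ to mass $sm$. To obtain surfaces arbitrarily far from the horizon, it therefore suffices to construct them in $\{|X|\ge\frac12\}$ for all small $m$. In Sections \ref{plane}--\ref{force} the mass $m$ is small, and the positive constants $C$, $C_j$, $c_0$ do not depend on it.

\subsection{Notation}
We identify $\R^2$ with $\C$ and put $\jp x=(1+|x|^2)^{1/2}$ and $\ell(x)=1+\log\jp x$. Given a scale function $\varrho$, we let $|f|_j(x)$ be the $C^{j,1/2}$ norm of $f$ on the ball of radius $\varrho(x)/10$ about $x$, after lengths in the domain are divided by $\varrho(x)$. Until Section \ref{init}, $\varrho=\jp x$. We fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

Let $\cG F=\frac1{2\pi}\log|\cdot|*F$, so that $\Delta\cG F=F$. If $\|F\|_{L^4(B_1(y))}\le\jp y^{-5/2}$ for all $y$, then
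\begin{equation}\label{pot}
|\cG F|\le C\ell,\qquad |\nabla\cG F|\le C\jp x^{-1}.
\end{equation}
This follows by applying H\"older's inequality on unit squares and summing separately over $|y-x|\le\jp x/2$ and its complement.

\section{Geometric properties of the distant minimal plane}\label{plane}
\begin{lemma}\label{base}
There is an entire rotationally symmetric minimal graph $B=\{X_3=1+b(X_1,X_2)\}$ with $|b|_j\le C_jm\ell$. In a rotationally symmetric conformal coordinate $x\in\C$, its metric is $e^{2\omega}|dx|^2$ and its Jacobi operator is $L_B=e^{-2\omega}(\Delta+V)$, where
\begin{gather}
V=\Delta\omega+\tfrac12e^{2\omega}|A_B|^2,\qquad V(0)=-2m+O(m^2),\label{V}\\
|\omega|_j\le C_jm\jp x^{-1},\qquad |A_B|\le Cm\ell\jp x^{-2},\qquad |V|_j\le C_jm\jp x^{-3}.\label{Vest}
\end{gather}
\end{lemma}
\begin{proof}
With $y=(X_1,X_2)$, equation \eqref{mse} reads
\[
\Delta b=\mathcal N(b):=\frac{\nabla^2b(\nabla b,\nabla b)}{1+|\nabla b|^2}-\frac{2m(1+b-y\cdot\nabla b)}{|X|^3\psi}.
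\]
Use the norm $\sup\ell^{-1}|b|_2$ for $b$ and the norm $\sup\jp y^{5/2}|\mathcal N|_0$ for $\mathcal N$. Then $\mathcal N(0)=O(m)$, and $\mathcal N$ has Lipschitz constant $O(m)$ on any ball of radius $O(m)$ about $0$. By \eqref{pot} and the Schauder estimates, $\cG\circ\mathcal N$ is a contraction of such a ball of radial functions. Elliptic regularity gives the higher derivatives.

The coordinate is
\[
x=y\exp\Big(-\int_{|y|}^\infty\big(\sqrt{1+b'(s)^2}-1\big)\frac{ds}s\Big),\qquad e^\omega=\psi^2\,\frac{|y|}{|x|}.
\]
The integral is $O(m^2\ell^2\jp y^{-2})$, and its derivatives obey the corresponding bounds. This gives the estimate for $\omega$, and also $\omega=m\jp x^{-1}+O(m^2)$ in $C^2(B_1)$. The bounds for $A_B$ and its derivatives follow from those for $b$ and $\psi$.

Since $g$ is scalar-flat, the Gauss equation gives $|A_B|^2+\mathrm{Ric}(\nu,\nu)=-K_B+\frac12|A_B|^2$, and $K_B=-e^{-2\omega}\Delta\omega$. The statements about $V$ follow.
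\end{proof}

We use Fermi coordinates $(x,z)$ about $B$ on $\Omega=\{|z|\le\jp x/4\}$. At the scale $\jp x$, the metric $g$ is $O(m)$-close in every $C^j$ to $g_{\R^3}$, and $B$ is $O(m)$-close to $\{X_3=1\}$. The normal exponential map is therefore $O(m)$-close, in the same sense, to $(x,z)\mapsto(x,1+z)$. Any two points of $\Omega$ are joined in $\Omega$ by a path of length at most $C$ times their distance, so this map embeds $\Omega$. Its image lies in $\{|X|\ge\frac12\}$. In these coordinates $g=dz^2+g_z$, and the coefficients are bounded in every $C^j$ at the scale $\jp x$. Since $B$ is minimal,
\begin{equation}\label{fermi}
g_z=e^{2\omega}|dx|^2+O(z),\qquad \det g_z=e^{4\omega}+O(z^2),
\end{equation}
and these expansions may be differentiated in $x$.

Next we solve the Jacobi equation. Suppose that $\|u\|_{L^4(B_1(y))}\le a\,\ell(y)$ for all $y$. By \eqref{pot} and \eqref{Vest}, the operator $\cG(V\,\cdot)$ has norm $O(m)$ with respect to $\sup|\cdot|/\ell$. So there is a unique function $\cK u=O(\ell)$ with $\cK u=-\cG(V(u+\cK u))$, and
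\begin{equation}\label{K}
(\Delta+V)(u+\cK u)=\Delta u,\qquad |\cK u|\le Cma\,\ell,\qquad |\nabla\cK u|\le Cma\jp x^{-1}.
\end{equation}
We define
\[
\varphi=1+\cK1,\qquad K_p=\cK\log|\cdot-p|,\qquad G_p=\log|\cdot-p|+K_p .
\]
For $K_p$ we may take $a=C\ell(p)$ in \eqref{K}. The interior $W^{2,4}$ estimate also gives $\|K_p\|_{C^{1,1/2}(B_1(p))}\le C\ell(p)^2$.

The radial Jacobi field $\varphi$ will produce the force on the necks. The number $\beta=\frac1{2\pi}\int_{\R^2}V\varphi$ measures the instability of $B$, and its positivity is a quantitative form of the argument of \cite{SY}.

\begin{lemma}\label{phi}
We have $|\varphi-1|\le Cm\ell$, and the following hold.
\begin{enumerate}
\item $\nabla\varphi=mx\,(1+O(m+|x|))$ for $|x|\le1$.
\item $|x\cdot\nabla\varphi+\beta|\le Cm\ell/|x|$ and $|\varphi-1+\beta\log|x||\le Cm$ for $|x|\ge1$.
\item $c_0m^2\le\beta\le Cm^2$.
\end{enumerate}
\end{lemma}
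\begin{proof}
The first bound is \eqref{K}. The identity $2\pi\rho\,\varphi'(\rho)=-\int_{B_\rho}V\varphi$, together with \eqref{V} and \eqref{Vest}, gives (1) and the first part of (2). The second part of (2) follows by integration.

Since $\int\Delta\omega=0$, we have $\int V=\frac12\int e^{2\omega}|A_B|^2=O(m^2)$. Also $\int V(\varphi-1)=O(m^2)$, so $\beta\le Cm^2$.

For the lower bound take $\rho=m^{-2}$. On $B_\rho$ we have $\varphi=1+o(1)$ and $-\Delta\log\varphi=V+|\nabla\log\varphi|^2$. Hence, by \eqref{V} and (1),
\[
-2\pi\rho\,\frac{\varphi'(\rho)}{\varphi(\rho)}\ge2\pi\rho\,\omega'(\rho)+\int_{B_1}|\nabla\log\varphi|^2\ge c_0m^2-Cm^3 .
\]
By (2), $\beta=-\rho\varphi'(\rho)+o(m^2)$, and (3) follows.
\end{proof}

\section{Balanced configurations}\label{conf}
Fix $k\ge2$. A \emph{configuration} consists of the following data:
\begin{itemize}
\item[-] disjoint nonempty index sets $I_1,\dots,I_{k-1}$, called layers, of sizes $n_l$ and with weights $t_l>0$;
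\item[-] distinct points $P_i\in\C$, one for each index $i$;
\item[-] a field $\cE$, which is either the \emph{near} field $\cE(P)=P$ or a \emph{far} field $\cE(P)=-\mu/\bar P$ with $\mu>0$.
\end{itemize}
For the near field we put $\mu=0$, and for a far field we require $P_i\ne0$. The layer $I_l$ will index the necks between sheets $l$ and $l+1$. We put $I_0=I_k=\emptyset$, $n_0=n_k=0$ and $t_0=t_k=0$. For $i\in I_l$ define
\begin{align*}
\cF_i&=t_l\,\cE(P_i)+\sum_{j\in I_l\setminus\{i\}}\frac{2t_l}{\bar P_i-\bar P_j}-\sum_{j\in I_{l-1}}\frac{t_{l-1}}{\bar P_i-\bar P_j}-\sum_{j\in I_{l+1}}\frac{t_{l+1}}{\bar P_i-\bar P_j},\\
Q_l&=(2n_l-\mu)t_l-n_{l-1}t_{l-1}-n_{l+1}t_{l+1}.
\end{align*}

All our configurations are symmetric: there is an involution $i\mapsto\bar i$ of each layer with $P_{\bar i}=\bar P_i$. The force $\cF=(\cF_i)$ then lies in the real vector space $\cV=\{(F_i):F_{\bar i}=\bar F_i\}$, of dimension $\sum n_l$.

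Consider a smooth family of configurations with fixed layers, involution and kind of field, parametrized by $\zeta$ in a closed ball of dimension $\dim\cV$. We call it \emph{admissible} if all $Q_l$ are positive and $\zeta\mapsto\cF$ is a diffeomorphism onto its image that vanishes at the center. A nondegenerate zero of $\cF$ at which all $Q_l>0$ yields an admissible family, by restriction to a small ball.

For $n\ge2$ let $W=\{\xi\in\C^{\mathbb Z/n}:\xi_{-j}=\bar\xi_j\}$ and $W_0=\{\xi\in W:\sum\xi_j=0\}$. For small $\xi\in W_0$ and $t\in\R$, put
\[
Y_j=\exp\Big(\frac{2\pi\sqrt{-1}\,j}n+\xi_j\Big),\qquad \Pi_j(\xi,t)=\sum_{i\ne j}\frac{2Y_j}{Y_j-Y_i}-t .
\]

\begin{lemma}\label{polygon}
The map $\Pi:W_0\times\R\to W$ has a nondegenerate zero at $(0,n-1)$.
\end{lemma}
\begin{proof}
Write $\Pi_j=n-1-t+\sum_{i\ne j}(Y_j+Y_i)/(Y_j-Y_i)$. At $\xi=0$ the terms of the sum cancel in pairs, and
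\[
d\Pi_j=-dt+\sum_{i\ne j}\frac{d\xi_j-d\xi_i}{2\sin^2(\pi(j-i)/n)} .
\]
Suppose $d\Pi=0$. Summing over $j$ gives $dt=0$. Multiplying by $d\bar\xi_j$ and summing shows that all $d\xi_j$ are equal, and hence zero. Both spaces have dimension $n$.
\end{proof}

\begin{prop}\label{config}
For all $\gamma\ge0$ and $k\ge2$ there is an admissible family with $\sum_l(n_l-1)=\gamma$.
\end{prop}
\begin{proof}
Put $n=\gamma+1$. When a layer $I_l$ has a single point, that point is real and we call it $q_l$.

\emph{Case 1: $\gamma=0$.} Use the near field, with $n_l=1$ and $t_l=l(k-l)$, so that $Q_l=2$. On the convex set $q_1<\dots<q_{k-1}$, the numbers $t_l\cF_l$ are the partial derivatives of
\[
E=\tfrac12\sum t_l^2q_l^2-\sum t_lt_{l+1}\log(q_{l+1}-q_l).
\]
This function has positive definite Hessian and tends to $+\infty$ at the boundary and at infinity. Its minimum is a nondegenerate zero of $\cF$.

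\emph{Case 2: $\gamma\ge1$ and $k=2$.} Use a far field, with $t_1=1$ and $P_j=Y_j$, and take $(\xi,\mu)$ as parameters. Then $P_j\bar\cF_j=\Pi_j(\xi,\mu)$, so Lemma \ref{polygon} applies. At the zero, $\mu=n-1>0$ and $Q_1=n+1>0$.

In the remaining cases $\gamma\ge1$ and $k\ge3$. We use the near field, with $n_2=n$, all other $n_l=1$, and
\[
t_2=1,\qquad t_l=n\Big(1-\frac{(l-1)(l-2)}{(k-1)(k-2)}\Big)\quad(3\le l\le k).
\]
The sequence $n_lt_l$ is strictly concave for $2\le l\le k$, so $Q_l>0$ for $l\ge3$. Moreover $Q_1=2t_1-n$ and $Q_2=2n-t_1-t_3>n-t_1$. Thus all $Q_l$ are positive provided that
\begin{equation}\label{t1}
n/2<t_1\le n .
\end{equation}
If $k=3$, the terms below that involve $q_3$ are omitted.

\emph{Case 3: $\gamma=1$ and $k\ge3$.} Take $t_1=2$, and let the second layer consist of real points $q_\pm$, with $q_-<q_1<q_+<q_3<\dots<q_{k-1}$. The forces, multiplied by their weights, are the partial derivatives of
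\begin{align*}
E={}&\tfrac12(q_-^2+q_+^2)+\tfrac12\sum_{l\ne2}t_l^2q_l^2+2\log\Big(\frac1{q_+-q_1}+\frac1{q_1-q_-}\Big)\\
&-t_3\sum_\pm\log(q_3-q_\pm)-\sum_{l\ge3}t_lt_{l+1}\log(q_{l+1}-q_l).
\end{align*}
The third term is convex, because a sum of log-convex functions is log-convex. We conclude as in Case 1.

\emph{Case 4: $\gamma\ge2$ and $k\ge3$.} Let the second layer be $P_j=q_1+\varepsilon Y_j$. The parameters are $\xi$, $t_1$ and $q=(q_1,q_3,\dots,q_{k-1})$, with $q_1<q_3<\dots<q_{k-1}$. Write $\cF_{(l)}$ for the force on $q_l$. For $\varepsilon>0$, the quantities
\[
\varepsilon Y_j\bar\cF_j\quad(j\in\mathbb Z/n),\qquad t_1\cF_{(1)}+\sum_j\cF_j,\qquad t_l\cF_{(l)}\quad(l\ge3)
\]
are obtained from $\cF$ by an invertible real linear map. In the middle one, the forces among the first two layers cancel. Hence all of them extend smoothly to $\varepsilon=0$, where they equal $(\Pi(\xi,t_1),\nabla_qE)$ with
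\[
E=\tfrac12(t_1^2+n)q_1^2+\tfrac12\sum_{l\ge3}t_l^2q_l^2-nt_3\log(q_3-q_1)-\sum_{l\ge3}t_lt_{l+1}\log(q_{l+1}-q_l).
\]
This system is triangular. By Lemma \ref{polygon} and the argument of Case 1, it has a nondegenerate zero with $t_1=n-1$. The implicit function theorem gives a nondegenerate zero of $\cF$ for small $\varepsilon>0$, and we fix such an $\varepsilon$. Since $n\ge3$, condition \eqref{t1} holds.
\end{proof}

\section{Construction of the initial surface}\label{init}
Fix an admissible family. From now on, constants may depend on this family but not on $m$ or $\zeta$, and $o(1)$ means convergence to zero as $m\to0$, uniformly in $\zeta$. Set
\[
(d,\Lambda)=\begin{cases}\big(m^{1/4},\ \frac12m^{-3/2}\big)&\text{for the near field,}\\[2pt] \big(m^{-2},\ \mu/(2\beta)\big)&\text{for a far field,}\end{cases}
\qquad \tau=e^{-\Lambda},\qquad p_i=dP_i .
\]
In both cases, Lemma \ref{phi} gives
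\begin{equation}\label{scales}
\begin{gathered}
\Lambda^{-1}\le d\le C\Lambda,\qquad m\log^2\Lambda=o(1),\qquad \frac{m\log\Lambda}{\jp{p_i}}=o(d^{-1}),\\
2\Lambda\beta=\mu+o(1),\qquad 2\Lambda d\,\nabla\varphi(p_i)=\cE(P_i)+o(1).
\end{gathered}
\end{equation}
We write $a\preceq b$, or $a=O_*(b)$, when $|a|\le C\Lambda^Cb$. Powers of $\Lambda$ are negligible against positive powers of $\tau$. Near $p_i$ we put $r=|x-p_i|$, and we use the three radii
\[
r_0=\tau^{3/4},\qquad r_1=\tau^{1/2},\qquad \delta=\tau^{1/8},
\]
all much smaller than $d$. On the $l$-th sheet the scale function is
\[
\varrho=\min\big(\jp x,\ |x-p_j|:j\in I_{l-1}\cup I_l\big).
\]

For a vector $c=(c_j)$ and $1\le l\le k$, let
\[
\Gamma_l[c]=\sum_{j\in I_{l-1}}c_jG_{p_j}-\sum_{j\in I_l}c_jG_{p_j}.
\]
For $i\in I_l$, denote the value at $p_i$ of $\Gamma_{l+1}[c]-\Gamma_l[c]-2c_i\log r$ by $(\mathsf Mc)_i$. By \eqref{K} and \eqref{scales}, the matrix $\mathsf M$ has entries $O(\log\Lambda)$.

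The sheets will be the graphs $z=u_l(x)$ of the singular Jacobi fields
\[
u_l=2\Lambda\tau\,(t_1+\dots+t_{l-1})\,\varphi+\tau\,\Gamma_l[\sigma],
\]
where $\sigma=(\sigma_i)$ is to be chosen. Put $\tau_i=\tau\sigma_i$ and $a_i=\tau_ie^{-\omega(p_i)}$. For $i\in I_l$, let $u_i^+$ and $u_i^-$ be the values at $p_i$ of $u_{l+1}-\tau_i\log r$ and $u_l+\tau_i\log r$. We require
\begin{equation}\label{match}
u_i^+-u_i^-=2\tau_i\log(2/a_i).
\end{equation}
After division by $2\Lambda\tau$, this reads
\[
\sigma_i=t_l\varphi(p_i)+\frac{(\mathsf M\sigma)_i-2\sigma_i\big(\log2+\omega(p_i)-\log\sigma_i\big)}{2\Lambda}.
\]
By the contraction principle there is a unique solution in a fixed neighborhood of the vector of weights. It is continuous in $\zeta$, and
\begin{equation}\label{sigma}
\sigma_i=t_l+o(1),\qquad \sigma_{\bar i}=\sigma_i .
\end{equation}

Write $\Theta=(\cos\theta,\sin\theta)$. The catenoid
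\[
x=p_i+a_i\cosh s\;\Theta,\qquad z=\tfrac12(u_i^++u_i^-)+\tau_is
\]
is minimal for the flat metric $g^i=e^{2\omega(p_i)}|dx|^2+dz^2$. By \eqref{match}, for $r\ge2a_i$ its two halves are the graphs of $u_i^\pm\pm\tau_i\log r+O(\tau^3/r^2)$.

On the other hand, \eqref{K} and the Schauder estimates show that $|u_l|_j\preceq\tau\ell$ where $\varrho\ge r_0/2$. They also show that for $r_0/2\le r\le4\delta$,
\[
u_{l+1}=u_i^++\tau_i\log r+O_*(\tau r),\qquad u_l=u_i^--\tau_i\log r+O_*(\tau r).
\]
These expansions, and the one for the catenoid, hold in each norm $|\cdot|_j$. So for $r$ comparable to $r_0$, the catenoid and the two sheets differ by $O_*(\tau^{3/2})$.

We define the \emph{initial surface} $S$ as the union of the graphs of $u_1,\dots,u_k$, modified for each $i\in I_l$ as follows. Over $\{r\le r_0\}$, sheets $l$ and $l+1$ are replaced by the catenoid. Over $\{r_0\le r\le2r_0\}$, the graph functions are interpolated using $\chi(r/r_0)$. Thus $S$ consists of $k$ planes joined by $\sum n_l$ necks. It is connected, and has $k$ ends and genus $\sum(n_l-1)$. Near the $i$-th neck we use the coordinates $(s,\theta)$ given by $x=p_i+a_i\cosh s\,\Theta$, with $s>0$ on the upper half. Each half of a neck is regarded as part of the sheet that it adjoins.

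Let $\bn$ be the transversal vector field on $S$ that equals $(-1)^l\partial_z$ on the $l$-th sheet where $\varrho\ge2r_0$. On $\{r\le r_0\}$ it is the $g^i$-unit normal of the catenoid with the matching sign, and in between we interpolate using $\chi(r/r_0)$. For a function $v$ on $S$, let $S_v$ be the surface obtained by adding $v\bn$ in the coordinates $(x,z)$. We use the norms
\[
\|v\|_2=\sup_S\ell^{-1}|v|_2,\qquad \|f\|_0=\sup_S\jp x^{1/2}\varrho^2|f|_0 .
\]

\begin{lemma}\label{embedded}
If $\|v\|_2\le\tau^{9/8}$, then $S_v$ is complete, properly embedded and contained in $\Omega$.
\end{lemma}
\begin{proof}
We first show that, outside the discs $\{|x-p_i|<r_0\}$,
\begin{equation}\label{gap}
w_l:=u_{l+1}-u_l\ge c_0\tau(\Lambda+\ell).
\end{equation}
We have
\[
w_l/\tau=2\Lambda t_l\varphi+2\sum_{j\in I_l}\sigma_jG_{p_j}-\sum_{j\in I_{l-1}\cup I_{l+1}}\sigma_jG_{p_j}.
\]
Suppose $|x|\le\Lambda^2$. Then $\varphi=1+o(1)$ and $G_{p_j}\le C\log\Lambda$ for all $j$. Also $G_{p_j}\ge-C\log\Lambda$, except possibly for the nearest point $p_j$, for which $G_{p_j}\ge-\frac34\Lambda-o(1)$. By \eqref{sigma}, $w_l/\tau\ge(\frac12t_l-o(1))\Lambda$.

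Suppose $|x|\ge\Lambda^2$. Then $G_{p_j}=(1+o(1))\log|x|$. By Lemma \ref{phi}(2) and \eqref{scales},
\[
w_l/\tau=2\Lambda t_l(1+o(1))+(Q_l+o(1))\log|x| .
\]
Since $Q_l>0$, this proves \eqref{gap}.

Now consider the disc $\{r\le2r_0\}$ about $p_i$, with $i\in I_l$. The sheets other than $l$ and $l+1$ oscillate by $o(\tau)$ on this disc. Up to an error $o(\tau)$, the neck lies between the heights of $u_l$ and $u_{l+1}$ on the boundary circle. By \eqref{gap}, the neck and these other sheets are mutually separated by at least $c_0\tau$. Over $\{r\ge2a_i\}$, the two halves of the neck are also separated by at least $c_0\tau$.

Finally, $|v|_2/\varrho=o(1)$. So away from the discs $\{r<2a_i\}$, the sheets of $S_v$ are graphs whose heights differ from those of $S$ by $o(\tau\ell)$. Over $\{r\le3a_i\}$, the neck is a $C^1$-small perturbation, at the scale $\tau$, of a compact piece of a catenoid. Hence $S_v$ is embedded. The other assertions follow from the graphical description.
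\end{proof}

\section{A perturbation of the initial surface}\label{pert}
Let $H(v)$ be the mean curvature of $S_v$ in the metric $g$, taken with respect to the unit normal $\nu$ on the side of $\bn$. Let $L$ be the linearization of $H$ at $v=0$. The Jacobi operator of the $i$-th catenoid in the metric $g^i$ is
\[
L_i=(\tau_i\cosh s)^{-2}\mathsf L,\qquad \mathsf L=\partial_s^2+\partial_\theta^2+2\sech^2s .
\]

\begin{lemma}\label{est}
The following estimates hold.
\begin{enumerate}
\item $\|H(0)\|_0\preceq\tau^{5/4}$.
\item If $\|v\|_2,\|v'\|_2\le\tau^{9/8}$, then
\[
\|H(v)-H(v')-L(v-v')\|_0\preceq\tau^{-1}(\|v\|_2+\|v'\|_2)\|v-v'\|_2 .
\]
\item $\|(L-L_i)v\|_0\preceq\tau^{1/4}\|v\|_2$ on the part $\{r\le4r_1\}$ of the $i$-th neck, and $\|(L-L_B)v\|_0\preceq\tau^{1/4}\|v\|_2$ on $\{\varrho\ge r_0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near any point of $S$, divide all lengths by $\varrho$. The surface, the field $\bn$ and the metric then have uniformly bounded derivatives of every order. The rescaled mean curvature $\varrho H(v)$ is a smooth function of these data and of the $2$-jet of $v/\varrho$. By Taylor's formula,
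\begin{equation}\label{taylor}
\varrho^2|H(v)-H(v')-L(v-v')|_0\le C\varrho^{-1}(|v|_2+|v'|_2)|v-v'|_2 .
\end{equation}
Since $\jp x^{1/2}\ell^2/\varrho\preceq\tau^{-1}$ on $S$, this gives (2).

Where $\varrho\ge2r_0$, the surface is the graph over $B$ of a Jacobi field $u_l$. The analogue of \eqref{taylor} for graphs over $B$ gives $\varrho^2|H(0)|_0\preceq\tau^2\ell^2/\varrho$, which contributes $O_*(\tau^2/r_0)=O_*(\tau^{5/4})$ to the norm.

Where $r\le2r_0$, we have $z\preceq\tau$, so the rescaled metric differs from $g^i$ by $O_*(r)$. The rescaled surface differs from the catenoid by $O_*(\tau^{3/2}/r_0)$. Hence $\varrho|H(0)|_0\preceq\tau^{3/4}$ and $\varrho^2|H(0)|_0\preceq\tau^{3/2}$. This proves (1).

For (3) we compare the rescaled data. On $\{r\le4r_1\}$ they differ from those of the catenoid, its normal and $g^i$ by $O_*(r_1+\tau/r_0)=O_*(\tau^{1/4})$. On $\{\varrho\ge r_0\}$ they differ from those of $B$, $\pm\partial_z$ and $g$ by $O_*(\tau\ell/\varrho)$, and there $\tau\jp x^{1/2}\ell^2/\varrho\preceq\tau^{1/4}$.
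\end{proof}

The horizontal translations of the necks obstruct the inversion of $L$. For $\lambda=(\lambda_i)$ with $\lambda_i\in\R^2$, let $\kappa_\lambda$ be the function on $S$ that equals
\[
(\tau_i\cosh s)^{-2}\chi(|s|)\,\lambda_i\cdot\Theta
\]
on the $i$-th neck and vanishes elsewhere.

\begin{prop}\label{linear}
There are linear maps $f\mapsto\cR f$ and $f\mapsto\lambda(f)$ such that
\[
\|\cR f\|_2\preceq\|f\|_0,\qquad \|L\cR f-f-\kappa_{\lambda(f)}\|_0\preceq\tau^{1/4}\|f\|_0 .
\]
\end{prop}
\begin{proof}
Assume $\|f\|_0=1$.

\emph{Step 1: the necks.} The function $F_i=(\tau_i\cosh s)^2\chi(r/2r_1)f$ on $\R\times S^1$ is supported in $\{|s|\le\Lambda\}$ and is $O(1)$ in $C^{0,1/2}$. We solve
\[
\mathsf Ly_i=F_i+\chi(|s|)\lambda_i\cdot\Theta .
\]
For the $\theta$-average we take zero Cauchy data at $s=0$. Variation of parameters with the solutions $\tanh s$ and $s\tanh s-1$ bounds this part by $C\Lambda^2$ on $\{|s|\le\Lambda+1\}$.

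The operator $-\partial_s^2-2\sech^2s$ on $L^2(\R)$ has spectrum $\{-1\}\cup[0,\infty)$, with eigenfunction $\sech s$. So, on functions in $L^2(\R\times S^1)$ with zero $\theta$-average, $0$ is an isolated eigenvalue of $\mathsf L$. Its eigenspace is spanned by the components of $\sech s\,\Theta$. Choose $\lambda_i=O(1)$ to make the right side orthogonal to this eigenspace, and take the solution orthogonal to it. That solution has $L^2$ norm at most $C\Lambda^{1/2}$. Interior estimates now give $|y_i|_2\preceq1$ on $\{|s|\le\Lambda\}$.

Put
\[
v'=\sum_i\chi(r/r_1)y_i,\qquad f'=f+\kappa_\lambda-\sum_iL_i\big(\chi(r/r_1)y_i\big).
\]
Then $f'=0$ where $\varrho\le r_1$, and $\|f'\|_0\preceq1$. By Lemma \ref{est}(3), $\|Lv'+f'-f-\kappa_\lambda\|_0\preceq\tau^{1/4}$.

\emph{Step 2: the sheets.} Let $E_l$ be the function $(-1)^le^{2\omega}f'$ on the $l$-th sheet, extended by zero to the whole plane. We claim that $\cG E_l\preceq\ell$.

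The part of $E_l$ in $\{|y|\ge1+2\max|p_j|\}$ is covered by \eqref{pot}. The remaining part is supported in a disc of radius $O_*(1)$, has $L^1$ norm $O_*(1)$, and is bounded by $O_*(r_1^{-2})$. On this disc, $|\log|x-y||\le C\Lambda\ell(x)$ when $|x-y|\ge r_1$. The region $|x-y|<r_1$ contributes $O_*(1)$ to $\cG E_l(x)$. This proves the claim.

By \eqref{K}, the function $U_l^0=\cG E_l+\cK\cG E_l$ solves $(\Delta+V)U_l^0=E_l$, and the Schauder estimates give $|U_l^0|_2\preceq\ell$. For $i\in I_{l-1}\cup I_l$, it solves the homogeneous equation on $\{r<r_1\}$. Hence $|U_l^0-U_l^0(p_i)|_2\preceq r/r_1$ for $r\le r_1/2$.

\emph{Step 3: matching.} Put $U_l=U_l^0+\Gamma_l[c]$. For $i\in I_l$, let $U_i^+$ and $U_i^-$ be the values at $p_i$ of $U_{l+1}-c_i\log r$ and $U_l+c_i\log r$. We choose $c$ so that
\[
U_i^+-U_i^-=U_{l+1}^0(p_i)-U_l^0(p_i)+(\mathsf Mc)_i=2c_i\big(\log(2/a_i)-1\big).
\]
Since $\log(2/a_i)=\Lambda+O(1)$ and $\mathsf M=O(\log\Lambda)$, this system has a unique solution, and $c\preceq1$. The function
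\[
J_i=\tfrac12(U_i^++U_i^-)\tanh s+c_i(s\tanh s-1)
\]
satisfies $L_iJ_i=0$. For $r$ comparable to $r_0$, it agrees with $U_{l+1}$ on the upper half of the neck, and with $-U_l$ on the lower half. The error in $|\cdot|_2$ is $O_*(r_0/r_1+\tau^2/r_0^2)=O_*(\tau^{1/4})$.

Let $v''=(-1)^lU_l$ on the $l$-th sheet where $\varrho\ge2r_0$. Let $v''=(-1)^{l+1}J_i$ on the part $\{r\le r_0\}$ of each neck $i\in I_l$, and interpolate using $\chi(r/r_0)$. Then $\|v''\|_2\preceq1$. Where $\varrho\ge2r_0$ we have $L_Bv''=f'$. Where $r\le2r_0$ we have $f'=0$ and $\|L_iv''\|_0\preceq\tau^{1/4}$. By Lemma \ref{est}(3), $\|Lv''-f'\|_0\preceq\tau^{1/4}$. We set $\cR f=v'+v''$.
\end{proof}

\begin{prop}\label{fixed}
For each $\zeta$ there are $v$ and $\lambda$ with $H(v)=\kappa_\lambda$ and $\|v\|_2\preceq\tau^{5/4}$. The surface $S_v$ is invariant under $x\mapsto\bar x$. For fixed $m$, it depends continuously on $\zeta$ in $C^2_{\rm loc}$.
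\end{prop}
\begin{proof}
Consider $T(f)=f+\kappa_{\lambda(f)}-H(\cR f)$ on the ball $\|f\|_0\le\tau^{6/5}$. By Lemma \ref{est} and Proposition \ref{linear}, $\|T(0)\|_0\preceq\tau^{5/4}$ and $T$ has Lipschitz constant $O_*(\tau^{1/5})$. So $T$ has a unique fixed point $f$ in this ball, and $\|f\|_0\preceq\tau^{5/4}$. Put $v=\cR f$. Every step of the construction commutes with the isometry $x\mapsto\bar x$, so uniqueness gives the symmetry.

Let $\zeta_h\to\zeta$. Identify the corresponding initial surfaces by diffeomorphisms that converge smoothly to the identity and preserve $x$ outside a compact set. A subsequence of the fixed points $f_h$ converges locally uniformly to some $f$ with $\|f\|_0\preceq\tau^{5/4}$.

The maps $\cR$ and $\lambda$ are built from cutoffs, fixed solution operators and finite linear systems, all continuous in $\zeta$. Using dominated convergence at infinity, we get $\lambda(f_h)\to\lambda(f)$ and $\cR f_h\to\cR f$ locally uniformly. The latter convergence holds in $C^2_{\rm loc}$ by the uniform $C^{2,1/2}$ bound. Hence $f$ is the fixed point for $\zeta$, which proves continuity.
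\end{proof}

\section{A force estimate}\label{force}
Let $v$ and $\lambda$ be given by Proposition \ref{fixed}. Let $\Sigma_i$ be the component of $S_v\cap\{|x-p_i|<3\delta\}$ that contains the $i$-th neck, and put $\eta=\chi(r/\delta)$. Define $\cA_i\in\R^2$ as follows: for each constant horizontal vector $e$, the number $\cA_i\cdot e$ is the first variation of the $g$-area of $\Sigma_i$ along $\eta e$. Then $(\cA_i)\in\cV$, and it is continuous in $\zeta$.

\begin{lemma}\label{kill}
If $\cA_i=0$, then $\lambda_i=0$.
\end{lemma}
\begin{proof}
We have $\cA_i\cdot e=-\int_{\Sigma_i}\kappa_\lambda\,g(\nu,\eta e)$. The integrand is supported in $\{|s|\le2\}$. There $\Sigma_i$, rescaled by $1/\tau_i$, converges in $C^1$ to the standard catenoid. Taking $e=\lambda_i$, we obtain
\[
\cA_i\cdot\lambda_i=\pm\iint\chi(|s|)\sech s\,(\lambda_i\cdot\Theta)^2\,ds\,d\theta+o(1)|\lambda_i|^2 .
\]
The integral is a fixed positive multiple of $|\lambda_i|^2$.
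\end{proof}

\begin{prop}\label{flux}
$\displaystyle\cA_i=\frac{2\pi\tau_i\tau}{d}\,\big(\cF_i+o(1)\big)$.
\end{prop}
\begin{proof}
Let $|e|=1$. Let $da$ and $(n',n_3)$ be the area element and unit normal of $\Sigma_i$ for the Euclidean metric $|dx|^2+dz^2$. By the construction of $S$ and the bound on $v$,
\begin{equation}\label{crude}
z\preceq\tau,\qquad |n'|\le C\tau/r,\qquad \int_{\Sigma_i\cap\{r\le\rho\}}da\le C\rho^2 .
\end{equation}
The $g$-area element is $\Phi\,da$, where $\Phi^2=\det g_z\,\big(n_3^2+g_z^{-1}(n',n')\big)$.

Over $\{\delta\le r\le2\delta\}$, the surface $\Sigma_i$ consists of two graphs $z=z^\pm(x)$ with gradients $q^\pm$. Their $g$-area elements are $\cL(x,z^\pm,q^\pm)\,dx$, where by \eqref{fermi}
\[
\cL=e^{2\omega}+\tfrac12|q|^2+O(z^2+|z||q|^2+|q|^4),\qquad \cL_q=q+O(|z||q|+|q|^3).
\]
Differentiating the area gives
\begin{equation}\label{var}
\cA_i\cdot e=\int_{\Sigma_i}\eta\,\partial_e\Phi\,da+\sum_\pm\int\big[\cL\;e\cdot\nabla\eta-(\cL_q\cdot\nabla\eta)(e\cdot q^\pm)\big]\,dx ,
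\end{equation}
where $\partial_e$ differentiates $\Phi$ in $x$, with $z$ and the normal held fixed.

Consider the first integral. At $z=0$ we have $\Phi=\Phi_0:=(\alpha^2+e^{2\omega}|n'|^2)^{1/2}$, where $\alpha=e^{2\omega}|n_3|$. A direct computation gives
\[
\partial_e\Phi_0-\partial_e\alpha=\frac{(\Phi_0-\alpha)^2}{\Phi_0}\,\partial_e\omega=O(|\nabla\omega|\,|n'|^4).
\]
By \eqref{fermi}, $\partial_e\Phi-\partial_e\Phi_0=O(z^2+|z||n'|^2)$. By \eqref{crude} and $r\ge c_0\tau$,
\[
\int_{\Sigma_i}|n'|^4\,da\le C\tau^2,\qquad \int_{\Sigma_i}(z^2+|z||n'|^2)\,da\preceq\tau^2\delta^2 .
\]
The projection of $\Sigma_i$ to the $x$-plane is two-to-one over $\{r\ge2a_i\}$, and the rest of $\Sigma_i$ has area $O(\tau^2)$. Also $|\nabla\omega|\le Cm\jp{p_i}^{-2}=o(1/d)$ on $\Sigma_i$. Therefore
\[
\int_{\Sigma_i}\eta\,\partial_e\Phi\,da=2\int_{\R^2}\eta\,\partial_e(e^{2\omega})\,dx+o(\tau^2/d).
\]
After an integration by parts, the main term here cancels the contribution of $e^{2\omega}$ to the second term of \eqref{var}. Since $|q^\pm|\le C\tau/\delta$ and $\int|\nabla\eta|\le C\delta$, the error terms in $\cL$ and $\cL_q$ contribute $O_*(\tau^2\delta)$. We are left with
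\begin{equation}\label{stress}
\cA_i\cdot e=\sum_\pm\int\big[\tfrac12|q^\pm|^2\,e\cdot\nabla\eta-(q^\pm\cdot\nabla\eta)(e\cdot q^\pm)\big]\,dx+o(\tau^2/d).
\end{equation}

Let $i\in I_l$. Let $b^+$ and $b^-$ be the gradients at $p_i$ of $u_{l+1}-\tau_i\log r$ and $u_l+\tau_i\log r$. The $C^{1,1/2}$ bound for $K_p$ and the bound for $v$ show that on the annulus
\[
q^\pm=\pm\frac{\tau_i}r\,\Theta+b^\pm+O_*\big(\tau\delta^{1/2}+\tau^{5/4}/\delta\big).
\]
The last term is $O_*(\tau^{17/16})$, so it contributes $O_*(\tau^{33/16})$ to \eqref{stress}.

Now $\nabla\eta=\eta'(r)\Theta$. The terms quadratic in $\tau_i$, and those quadratic in $b^\pm$, are odd in $\Theta$ and integrate to zero. The mixed term is $\mp\tau_ir^{-1}\eta'(r)\,b^\pm\cdot e$, with integral $\pm2\pi\tau_i\,b^\pm\cdot e$. Thus
\[
\cA_i=2\pi\tau_i(b^+-b^-)+o(\tau^2/d).
\]
Finally, $b^+-b^-$ is the gradient of $w_l-2\tau_i\log r$ at $p_i$. Since $\nabla\log|x-p|=1/(\bar x-\bar p)$, it follows from \eqref{K} that
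\begin{align*}
\frac{b^+-b^-}\tau={}&2\Lambda t_l\nabla\varphi(p_i)+\sum_{j\in I_l\setminus\{i\}}\frac{2\sigma_j}{\bar p_i-\bar p_j}\\
&-\sum_{j\in I_{l-1}\cup I_{l+1}}\frac{\sigma_j}{\bar p_i-\bar p_j}+O\Big(\frac{m\log\Lambda}{\jp{p_i}}\Big).
\end{align*}
By \eqref{scales} and \eqref{sigma}, this equals $d^{-1}(\cF_i+o(1))$.
\end{proof}

\section{Surfaces with one end}\label{one}
In this section $m>0$ is arbitrary. We combine Simon's monotonicity identity \cite{Si} with the theorem of Marques and Neves \cite{MN}: a smooth closed embedded surface of positive genus in $\R^3$ satisfies $\frac14\int|\vec H|^2\ge2\pi^2$. A related monotonicity formula for free boundary surfaces in $M$ appears in \cite{Mo}.

\begin{prop}\label{oneend}
A minimal surface $\Sigma\subset M_{5m/6}$ of type $(\gamma,1)$ has $\gamma=0$.
\end{prop}
\begin{proof}
All quantities below are Euclidean. On $M_{5m/6}$ the two metrics are uniformly equivalent, and their second fundamental forms agree up to a bounded factor and a term $O(|X|^{-2})$. So $\Sigma$ has quadratic area growth and finite total curvature for $g_{\R^3}$ as well.

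Let $N=1-m/(|X|\psi)$ be the static potential. It increases with $|X|$, and $\frac14\le N<1$ on $M_{5m/6}$. We have $\operatorname{div}_\Sigma(X/|X|^2)=2|X^\perp|^2/|X|^4$. By \eqref{mse} and the divergence theorem, for almost every $\rho$,
\begin{equation}\label{mono}
2\int_{\Sigma\cap B_\rho}N\,\frac{|X^\perp|^2}{|X|^4}=\frac1{\rho^2}\int_{\Sigma\cap\partial B_\rho}|X^\top| .
\end{equation}
By the coarea formula and the area growth, the averages of the right side over $[\rho,2\rho]$ are bounded. The left side is monotone, so $\int_\Sigma|X^\perp|^2/|X|^4<\infty$.

Let $\rho_j\to\infty$. On compact subsets of $\R^3\setminus\{0\}$, the surfaces $\rho_j^{-1}\Sigma$ are minimal for metrics that converge smoothly to $g_{\R^3}$. They have bounded area there, and their total curvature tends to zero. Small total curvature implies an interior curvature bound \cite{CS}, so a subsequence converges smoothly to a finite union of planes, with multiplicities. The finiteness of the last integral forces these planes to pass through the origin.

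Consequently $\Sigma$ meets all large spheres transversally. As it has one end, it meets each of them in a single closed curve. A connected embedded curve that is $C^1$-close to a covering of a great circle covers it once. So the limit is one plane with multiplicity one, and \eqref{mono} gives
\[
\int_\Sigma N\,\frac{|X^\perp|^2}{|X|^4}=\pi .
\]
Since $(1-N)^2\le\frac94N$ for $\frac14\le N\le1$, equation \eqref{mse} yields
\[
\frac14\int_\Sigma|\vec H|^2=\int_\Sigma(1-N)^2\,\frac{|X^\perp|^2}{|X|^4}\le\frac{9\pi}4 .
\]

On the shell $\{1\le|X|\le3\}$, the surface $\rho_j^{-1}\Sigma$ is a graph over the limit plane whose $C^2$ norm tends to zero. Cutting off this graph gives an embedded surface $\Sigma_j$ of genus $\gamma$ that agrees with the plane outside a compact set. It avoids the origin and satisfies $\frac14\int_{\Sigma_j}|\vec H|^2\le\frac{9\pi}4+o(1)$.

Invert $\Sigma_j$ in the unit sphere and add the origin. The result is a smooth closed embedded surface $\widetilde\Sigma_j$ of genus $\gamma$. The integral of $\frac14|\vec H|^2-K$ is conformally invariant, so by the Gauss--Bonnet theorem
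\[
\frac14\int_{\widetilde\Sigma_j}|\vec H|^2=4\pi+\frac14\int_{\Sigma_j}|\vec H|^2\le\frac{25\pi}4+o(1).
\]
Since $25\pi/4<2\pi^2$, the theorem of Marques and Neves gives $\gamma=0$.
\end{proof}

\section{Proof of main theorem}\label{proof}
\begin{thm}\label{main}
Let $m>0$ and $R>m/2$. For all integers $\gamma\ge0$ and $k\ge2$, there is a connected, complete, properly embedded minimal surface $\Sigma\subset M_R$ with the following properties:
\begin{enumerate}
\item $\Sigma$ has genus $\gamma$ and exactly $k$ ends;
\item $\Sigma$ has finite total curvature and quadratic area growth;
\item each end is a graph of height $O(\log|X|)$ over the complement of a compact set in $P_0$, and the tangent cone of $\Sigma$ at infinity is $P_0$ with multiplicity $k$; and
\item $\Sigma$ is invariant under reflection in the plane $\{X_2=0\}$.
\end{enumerate}
Moreover, $M_R$ contains a minimal surface of type $(0,1)$. If $R\ge\frac56m$, it contains none of type $(\gamma,1)$ with $\gamma\ge1$.
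\end{thm}
\begin{proof}
We first work with a small mass. Take the admissible family given by Proposition \ref{config}. By Proposition \ref{flux}, the continuous map
\[
\zeta\longmapsto\Big(\frac{d}{2\pi\tau_i\tau}\,\cA_i\Big)_i\in\cV
\]
converges uniformly to $\cF$ as the mass tends to zero. The map $\cF$ does not vanish on the boundary of the parameter ball and has degree $\pm1$ about $0$. So for every sufficiently small mass there is a $\zeta$ for which all $\cA_i$ vanish.

By Lemma \ref{kill}, $\lambda=0$ for this $\zeta$. Hence $S_v$ is minimal, and it is smooth by elliptic regularity. By Lemma \ref{embedded}, it is complete, properly embedded and contained in $\{|X|\ge\frac12\}$. It is diffeomorphic to $S$, which gives (1), and Proposition \ref{fixed} gives (4).

Each end is the graph over $B$ of a function $z$ with $|z|_2=O(\ell)$ at the scale $|x|$. With Lemma \ref{base}, this shows that the end has height $O(\ell)$ over $P_0$ and that $|A|=O(\ell\,|x|^{-2})$ on it. Properties (2) and (3) follow.

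The plane $B$ itself has type $(0,1)$ and lies in $\{|X|\ge\frac12\}$. If $m_0$ denotes the small mass used above, then dilation by $m/m_0$ carries $S_v$ and $B$ to minimal surfaces for the mass $m$. These lie in $\{|X|\ge m/(2m_0)\}$, which is contained in $M_R$ once $m_0$ is small enough. The last assertion is Proposition \ref{oneend}.
\end{proof}

\begin{rmk}\label{open}\normalfont
Let $\Sigma\subset\widehat M$ have type $(\gamma,1)$. After inversion in the horizon if necessary, $|X|\to\infty$ along its end, so $|X|$ attains a minimum on $\Sigma$. By \eqref{mse} and the maximum principle, this minimum exceeds $m/2$. Theorem \ref{main} therefore reduces the list of types in $\widehat M$ to a single question: is there a surface of type $(\gamma,1)$ with $\gamma\ge1$ and $\frac12m<\min_\Sigma|X|<\frac56m$? We have not been able to decide this.
\end{rmk}

\end{document}
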